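\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
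\newtheorem{cor}{Corollary}[section]
\newdefinition{rem}{Remark}[section]
\newdefinition{defin}{Definition}[section]

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Multidimensional Scalar Balance Laws with Nonlinear Rough Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar balance laws in any space dimension whose source term is nonlinear in the unknown and is driven by a geometric rough path of arbitrary roughness. A pathwise kinetic solution is shown to exist for every path and every bounded initial datum. For every path and every continuous $u_0$, the problem with datum $u_0+c$ is well posed for all but countably many constants $c$: the solution is unique, and it is the limit of the entropy solutions along every smooth approximation of the path. For fractional Brownian motion with Hurst index $H>\frac14$, we prove almost sure well-posedness for each fixed datum of H\"older exponent larger than $\frac{H}{1+H}$ on whose graph some linear combination of the noise coefficients is positive. If this datum is Lipschitz, the dependence on the path is almost surely Lipschitz up to a logarithmic factor. The proofs replace $L^1$--contraction by uniform estimates for a level-set function in the kinetic variables.
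\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The subject of this paper is the pathwise well-posedness of the balance law
\begin{equation}\label{eq:main}
\dd u+\nabla\cdot\FF(u,\x)\,\dd t=\sigma(u,\x)\cdot\dd\X
\qquad\mbox{for $(t,\x)\in(0,T)\times\Td$},
\end{equation}
with the initial condition
\begin{equation}\label{eq:data}
u|_{t=0}=u_0(\x).
\end{equation}
Here $d\ge1$, the flux $\FF$ takes values in $\R^d$, the noise coefficient $\sigma$ takes values in $\R^N$ and may be nonlinear in $u$, and $\X$ is a geometric rough path over $\R^N$. The main example is a sample path of fractional Brownian motion. For smooth $\X$, the problem has a unique entropy solution (Kruzhkov \cite{Kru}). We ask whether these solutions converge when smooth paths approach a rough one, and whether the limit is the only solution of an intrinsic formulation of \eqref{eq:main}. When both are true, we call the pair $(\X,u_0)$ \emph{well posed}; see Definition \ref{def:wp}.

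We first answer the question for generic data, with no restriction on the path. For every $\X$ and every continuous $u_0$, the pair $(\X,u_0+c)$ is well posed except for countably many $c\in\R$ (Theorem \ref{thm:generic}). If $u_0$ is Lipschitz, a $BV$ bound and Lipschitz dependence on $\X$ hold after integration in $c$ (Theorem \ref{thm:BV}). Solutions exist for all $u_0\in L^\infty$ (Theorem \ref{thm:exist}). We then remove the exceptional constants for fractional Brownian motion with Hurst index $H>\frac14$ (any $H\in(0,1)$ if $N=1$). The problem is almost surely well posed for each $u_0\in C^{0,\kappa}$ with $\kappa>\frac{H}{1+H}$, provided that $\e\cdot\sigma(u_0(\x),\x)>0$ on $\Td$ for some $\e\in\R^N$ (Theorem \ref{thm:fbm}). No convexity or genuine nonlinearity of the flux is needed.

For It\^o forcing, well-posedness among adapted processes was established by Feng--Nualart \cite{FN}, Debussche--Vovelle \cite{DV}, Chen--Ding--Karlsen \cite{CDK}, and Bauzet--Vallet--Wittbold \cite{BVW}. The differential of the $L^1$--distance between two solutions $u$ and $\tilde u$ contains the term
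\begin{equation}\label{eq:bad}
\Big(\int_{\Td}\operatorname{sgn}(u-\tilde u)\big(\sigma(u,\x)-\sigma(\tilde u,\x)\big)\,\dd\x\Big)\cdot\dd\X,
\end{equation}
and these works remove it by taking expectations. This is possible neither for a single path nor for fractional Brownian motion with $H\ne\frac12$.

A pathwise theory for rough \emph{fluxes} was introduced by Lions--Perthame--Souganidis \cite{LPS}, and extended in Gess--Souganidis \cite{GS} and Deya--Gubinelli--Hofmanov\'a--Tindel \cite{DGHT}. The question of nonlinear rough sources is raised in \cite{LPS}, where an example shows that the method of that paper does not apply to them. Friz--Gess \cite{FG} obtained well-posedness and continuity in the rough path for noise that is affine in $u$ and $\nabla u$. For such sources, the integral in \eqref{eq:bad} is a constant multiple of the $L^1$--distance. Saussereau--Stoica \cite{SS} treated additive fractional noise in one dimension. Hofmanov\'a \cite{Hof} allowed a rough flux together with a nonlinear source, the latter in the It\^o sense. We know of no published existence or uniqueness theorem for discontinuous solutions of \eqref{eq:main} with general $\sigma$ and a general rough path, or with fractional Brownian motion of index $H\neq\frac12$.

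We do not estimate \eqref{eq:bad}. Composing the kinetic function with the flow of the noise produces a kinetic equation whose defect term carries a weight that is merely continuous in time. We solve this equation by the level sets of one Lipschitz function. In the unweighted, homogeneous case, this is the formulation of Brenier \cite{Bre}, who also proved that it is nonexpansive in every $L^q$, including $L^\infty$; see also Tsai--Giga--Osher \cite{TGO}. Our main observation is that the $L^\infty$--estimates persist under weights with no differentiability in time, and that they control \emph{all} kinetic solutions. Nonuniqueness then amounts to the fattening of a level set, as for geometric flows (Evans--Spruck \cite{ES}, Barles--Soner--Souganidis \cite{BSS}), and the counting argument familiar from that theory applies. For fractional noise, we show that a suitable Cameron--Martin shift strictly separates the level sets. Earlier uses of noise in a related spirit include Souganidis--Yip \cite{SY}, on fattening in curvature flow, and Nualart--Ouknine \cite{NO}, who combined comparison with a change of measure for ordinary differential equations.

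\smallskip
The remaining sections are arranged as follows. Pathwise kinetic solutions are defined in \S\ref{sec:kinetic}. The barrier estimate and the level-set functions are developed in \S\ref{sec:frame}. They yield the extremal solutions and their $L^1$--stability in \S\ref{sec:L1}, the $BV$ and continuous dependence estimates in \S\ref{sec:BV}, generic well-posedness in \S\ref{sec:generic}, and existence for bounded data in \S\ref{sec:exist}. Fractional Brownian forcing is treated in \S\ref{sec:fbm}. The appendix contains the facts that we need about a weighted projection.

\smallskip
We now fix the notation and hypotheses. Let $p>1$, and let $\G$ be the Polish space of geometric $p$--rough paths on $[0,T]$ starting at the origin. It is the closure of the smooth paths for the inhomogeneous $p$--variation distance $\varrho$; see \cite{FV}. We write $\z=(\x,\xi)$ for points of $\D:=\Td\times\R$, use the distance $|\x-\y|+|\xi-\zeta|$ on $\D$, and put $\D_R:=\Td\times[-R,R]$. The Lebesgue measure of a set $E$ is $|E|$, and $D_\x\cdot\FF$ is the divergence of $\FF$ at fixed $u$. Throughout the paper,
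\begin{align}
&\FF\in C^2(\R\times\Td;\R^d),\qquad |D_\x\cdot\FF(u,\x)|\le C(1+|u|),\label{eq:A1}\\
&\mbox{$\sigma$ is smooth and bounded, with bounded derivatives of all orders},\label{eq:A2}\\
&\mbox{either $|\FF_u|\le C(1+|u|)$, or $\sigma$ is independent of $\x$ for large $|u|$}.\label{eq:A3}
\end{align}
The growth conditions serve only to keep the solutions bounded. They hold for every $\FF=\FF(u)$ of class $C^2$ when $\sigma=\sigma(u)$. Constants $C$ may depend on $\FF$, $\sigma$, $d$, $p$, $T$, a bound for the initial data, and a bounded subset of $\G$ containing the paths under consideration.

We do not assert uniqueness for every pair $(\X,u_0)$, nor that the hypotheses of Theorem \ref{thm:fbm} are optimal. Rough fluxes are not considered.

\section{Pathwise Kinetic Formulation}\label{sec:kinetic}

To motivate the definition, let $u$ be the entropy solution for a Lipschitz path $X$. Kruzhkov's inequalities state that
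\begin{align*}
&\pd_t(u-k)_++\nabla\cdot\big(\one_{k<u}(\FF(u,\x)-\FF(k,\x))\big)\\
&\qquad+\one_{k<u}\big(D_\x\cdot\FF(k,\x)-\sigma(u,\x)\cdot\dot X\big)=-\hat m
\end{align*}
for a finite measure $\hat m\ge0$ in $(t,\x,k)$ that vanishes for large $|k|$. Differentiation in $k$ gives the equivalent equation for $f=\one_{k<u}$:
\begin{equation}\label{eq:physkin}
\pd_tf+\B\cdot\nabla_{(\x,k)}f+\sigma(k,\x)\cdot\dot X\,\pd_kf=\pd_k\hat m,
\qquad \B:=(\FF_u,-D_\x\cdot\FF).
\end{equation}
This is the kinetic formulation of Lions--Perthame--Tadmor \cite{LPT}. For its heterogeneous version, with the divergence-free field $\B$, see Dalibard \cite{Dal} and Chen--Pang \cite[\S2]{CP}.

For $\X\in\G$, let $\Phi=\Phi(t,\x,\xi)$ solve the rough differential equation
\[
\dd\Phi=\sigma(\Phi,\x)\cdot\dd\X,\qquad\Phi(0,\x,\xi)=\xi,
\]
and set $w:=\pd_\xi\Phi>0$. We use the following standard properties of rough flows \cite[Chapters 10--11]{FV}, with $\x$ regarded as an additional state variable.

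\begin{itemize}
\item[(F1)] $\Phi$ is smooth in $\z$. The functions $\Phi-\xi$, $\nabla_\z\Phi$, $\nabla^2_\z\Phi$, and $1/w$ are continuous and bounded on $[0,T]\times\D$, uniformly for $\X$ in bounded sets.
\item[(F2)] On bounded subsets of $\G$, these functions depend Lipschitz continuously on $\X$ in the supremum norm.
\end{itemize}

For a function $G(t,\x,k)$, write $G\circ\Phi$ for $G(t,\x,\Phi(t,\x,\xi))$. Inverses are also taken in the last variable. Define
\begin{equation}\label{eq:V}
\V:=(\mathbf{a},b),\qquad \mathbf{a}:=\FF_u(\Phi,\x),\qquad
b:=-\frac{(D_\x\cdot\FF)(\Phi,\x)+\mathbf{a}\cdot\nabla_\x\Phi}{w}.
\end{equation}
The chain rule gives
\begin{equation}\label{eq:pull}
\V\cdot\nabla_\z(G\circ\Phi)=(\B\cdot\nabla_{(\x,k)}G)\circ\Phi,\qquad \nabla_\z\cdot(w\V)=0.
\end{equation}
Both $\V$ and $\nabla_\z\V$ are continuous, and
\begin{equation}\label{eq:growth}
|b|\le\Lambda(1+|\xi|),
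\end{equation}
with $\Lambda$ uniform on bounded subsets of $\G$. Under the second alternative in \eqref{eq:A3}, this holds because $\Phi-\xi$ is bounded, so that $\nabla_\x\Phi=0$ for large $|\xi|$.

For a Lipschitz path, \eqref{eq:physkin} is equivalent to the following equation for $\chi=f\circ\Phi$, with a new finite measure $m\ge0$:
\begin{equation}\label{eq:kin}
\pd_t\chi+\V\cdot\nabla_\z\chi=\frac1w\,\pd_\xi m .
\end{equation}
No derivative of the path appears in \eqref{eq:kin}.

\begin{defin}[Pathwise kinetic solutions]\label{def:sol}
Let $\X\in\G$ and $u_0\in L^\infty(\Td)$. Given $u\in L^\infty((0,T)\times\Td)$, put
\[
v(t,\x):=\Phi^{-1}(t,\x,u(t,\x)),\qquad \chi:=\one_{\xi<v},\qquad\chi_0:=\one_{\xi<u_0}.
\]
We call $u$ a \emph{pathwise kinetic solution}, or simply a \emph{solution}, for $(\X,u_0)$ if there are $R>0$ and a finite measure $m\ge0$ on $[0,T)\times\D_R$ such that
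\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\D\chi\big(\pd_t\vp+\nabla_\z\cdot(\vp\V)\big)\,\dd\z\,\dd t+\int_\D\chi_0\,\vp(0,\z)\,\dd\z
=\int\pd_\xi\Big(\frac\vp w\Big)\,\dd m
\end{equation}
for all $\vp\in C^1_c([0,T)\times\D)$.
\end{defin}

\begin{rem}
For Lipschitz paths, these are exactly the entropy solutions. The weight $w$ records the Rankine--Hugoniot condition of the original equation. It is independent of $\xi$ when $\sigma$ is affine in $u$, but not in general.
\end{rem}

The formulation is closed under limits.

\begin{lma}\label{lem:closed}
Let $(\chi,\chi_0,m)$ satisfy \eqref{eq:weak}, where $\chi$ and $\chi_0$ are any measurable functions with values in $[0,1]$ and $m\geq0$ is carried by $[0,T)\times\D_R$. Then the mass of $m$ is at most $C(R)$. If $(\chi_n,\chi_{0,n},m_n)$ are such triples for paths $\X_n\to\X$, with a common $R$, and if $\chi_n\to\chi$ and $\chi_{0,n}\to\chi_0$ a.e., then $(\chi,\chi_0)$ satisfies \eqref{eq:weak} for $\X$ with some $m\ge0$ carried by the same set.
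\end{lma}

\begin{proof}
Take $\vp=\theta(t)e^{\lambda\xi}\zeta(\xi)$, where $\lambda=1+\|\pd_\xi\log w\|_\infty$, $\zeta$ is a cutoff equal to $1$ near $[-R,R]$, and $\theta$ decreases from $1$ to $0$. The left-hand side of \eqref{eq:weak} is at most $C(R)$, while $\pd_\xi(\vp/w)\ge\theta e^{-\lambda R}/\|w\|_\infty$ on $\D_R$. Let $\theta\uparrow1$ on $[0,T)$ to obtain the mass bound. The second assertion follows from (F2) and the weak compactness of $\{m_n\}$.
\end{proof}

\section{Framework for Comparison Estimates}\label{sec:frame}

In this section the path is fixed. A pair $(Z,M)$ of functions on $[0,T]\times\D$ is called \emph{admissible} if the following hold:
\begin{itemize}
\item $Z$ is bounded, continuous, nondecreasing in $\xi$, and locally Lipschitz for $t>0$. Moreover, $\nabla_\z Z$ is bounded, and $|\pd_tZ|$ is bounded by an integrable function of $t$.
\item $M$ and $\pd_\xi M$ belong to $L^\infty$, with $M\ge0$ and $M\,\pd_\xi Z=0$ a.e.
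\end{itemize}
For such a pair, set
\[
\LL(Z,M):=\pd_tZ+\V\cdot\nabla_\z Z+\frac1w\,\pd_\xi M .
\]

\subsection{Barrier Estimate}

\begin{prop}\label{prop:barrier}
Let $u$ be a solution for $(\X,u_0)$, let $(Z,M)$ be admissible, and let $\eta,R>0$.
\begin{enumerate}
\item[\rm(i)] Suppose that $Z\le0$ for $\xi\le-R$, that $Z(0,\cdot)\le0$ a.e.\ on $\{\xi<u_0\}$, and that $\LL(Z,M)\le0$ a.e.\ on $\{0<Z<\eta\}$. Then $Z\le0$ a.e.\ on $\{\xi<v\}$.
\item[\rm(ii)] Suppose that $Z\ge0$ for $\xi\ge R$, that $Z(0,\cdot)\ge0$ a.e.\ on $\{\xi>u_0\}$, and that $\LL(Z,M)\ge0$ a.e.\ on $\{-\eta<Z<0\}$. Then $Z\ge0$ a.e.\ on $\{\xi>v\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The reflection $\xi\mapsto-\xi$, with $(\chi,Z,M)$ replaced by $(1-\chi,-Z,M)$, preserves the form of \eqref{eq:kin} and turns (ii) into (i). We prove (i) in three steps. Enlarge $R$ so that $|v|,|u_0|\le R$ and $m$ is carried by $[0,T)\times\D_R$.

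\smallskip
1. \emph{A smooth substitute for the weight}. Put $A:=\|M/w\|_\infty$, and fix $\delta>0$ with $\delta AT<\eta/2$. By mollification, there is a smooth function $\ell(t,\z)$ with $|\pd_\xi\ell-\pd_\xi\log w|\le\delta/2$ on $[0,T]\times\D_R$. Let $g:=\exp(\ell+\delta\xi/2)$ and $q:=g/w$. On $[0,T]\times\D_R$,
\begin{equation}\label{eq:q}
0\le\pd_\xi q\le\delta q,\qquad |\pd_tg+\nabla_\z\cdot(g\V)|\le C_\delta\, g .
\end{equation}

Let $0\le\theta\in C_c^1([0,T))$. Let $\psi\ge0$ be smooth, nondecreasing in $\xi$, and zero for $\xi\le-R-1$. We may use $\vp=\theta g\psi$ in \eqref{eq:weak}, since a cutoff in the region $\xi>R+1$ changes no term. As $\pd_\xi(\vp/w)=\theta\,\pd_\xi(q\psi)\ge0$ on $\D_R$,
\begin{equation}\label{eq:ineq}
\int_0^T\!\!\int_\D\chi\big(\pd_t\vp+\nabla_\z\cdot(\vp\V)\big)\,\dd\z\,\dd t+\int_\D\chi_0\,\vp(0,\z)\,\dd\z\ge0 .
\end{equation}

Choose a smooth nondecreasing $\Psi$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and equals $1$ on $[\eta/2,\infty)$. Set $Z_\delta:=Z-\delta At$. Then \eqref{eq:ineq} also holds for $\psi=\Psi(Z_\delta)$. Indeed, extend this function constantly in time outside $[0,T]$ and mollify it. The mollifications have the properties required of $\psi$, and they converge locally uniformly and in $W^{1,1}_{\rm loc}$.

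\smallskip
2. \emph{The term containing $M$}. Let $E(t):=\int_\D\chi g\Psi(Z_\delta)\,\dd\z$. The integrand vanishes outside $\D_R$, and the initial term in \eqref{eq:ineq} is zero. Hence
\[
-\int_0^T\theta'E\,\dd t\le C_\delta\int_0^T\theta E\,\dd t+\int_0^T\theta\int_{\Td}J\,\dd\x\,\dd t,
\]
where
\[
J:=\int_{-R}^{v}g\,\Psi'(Z_\delta)\big(\pd_tZ+\V\cdot\nabla_\z Z-\delta A\big)\,\dd\xi .
\]
Wherever $\Psi'(Z_\delta)\ne0$, we have $0<Z<\eta$, and so $\LL(Z,M)\le0$. For a.e.\ $(t,\x)$, the function $M(t,\x,\cdot)$ is Lipschitz and nonnegative. Integrating by parts, we find
\begin{align*}
J&\le-\int_{-R}^v\Psi'(Z_\delta)\big(q\,\pd_\xi M+\delta Ag\big)\,\dd\xi\\
&=-\big(q\Psi'(Z_\delta)M\big)\big|_{\xi=v}+\int_{-R}^vq\,\Psi''(Z_\delta)\,M\pd_\xi Z\,\dd\xi\\
&\quad+\int_{-R}^v\Psi'(Z_\delta)\big(M\pd_\xi q-\delta Ag\big)\,\dd\xi .
\end{align*}
The first term is nonpositive and the second is zero. The third is nonpositive, because $M\pd_\xi q\le\delta gM/w\le\delta Ag$ by \eqref{eq:q}. Thus $J\le0$.

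\smallskip
3. \emph{Conclusion}. Take $\theta=e^{-(C_\delta+1)t}\theta_1(t)$ with $\theta_1\geq0$ nonincreasing. Then $\int\theta E\,\dd t\le0$, so that $E=0$ a.e., whatever the size of $C_\delta$. Therefore $Z\le\delta At$ a.e.\ on $\{\xi<v\}$. Let $\delta\to0$.
\end{proof}

\subsection{Level-Set Functions}

Let $\YY_R$ be the set of Lipschitz functions $Y_0:\D\to[-1,1]$ that are nondecreasing in $\xi$ and equal $\pm1$ for $\pm\xi\ge R$.

\begin{prop}\label{prop:Y}
Let $Y_0\in\YY_R$ and $L=\Lip Y_0$. There is an admissible pair $(Y,M)$ with
\[
\LL(Y,M)=0\quad\mbox{a.e.},\qquad Y(0,\cdot)=Y_0,
\]
such that $Y(t,\cdot)\in\YY_{R'}$ for all $t$, $M=0$ for $|\xi|\ge R'$, and
\begin{equation}\label{eq:Lip}
\|\pd_tY\|_\infty+\|\nabla_\z Y\|_\infty+\|\pd_\xi M\|_\infty\le CL .
\end{equation}
Here $R':=(1+R)e^{2\Lambda T}$, and $C=C(R)$ is uniform on bounded subsets of $\G$.
\end{prop}

\begin{proof}
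We use the splitting scheme of \cite{Bre}, with a weighted projection in place of rearrangement. Let $K\ge1$ bound $|\V|$, $w$, $1/w$, and the Lipschitz constants in $\z$ of $\V$ and $w$, on $[0,T]\times\D_{R'}$.

\smallskip
1. \emph{The scheme}. Let $T/\tau$ be an integer with $\tau\Lambda\le\frac12$, and let $t_n=n\tau$. Starting from $Y^0=Y_0$, define
\[
Y^{n+\frac12}(\z):=Y^n\big(\z-\tau\V(t_n,\z)\big),\qquad
Y^{n+1}(\x,\cdot):=P_{w(t_n,\x,\cdot)}Y^{n+\frac12}(\x,\cdot).
\]
Here $P_w$ is the projection onto nondecreasing functions on $[-R',R']$ described in Lemma \ref{lem:proj}, and $Y^{n+1}$ is extended by $\pm1$ outside this interval.

Put $1+R_n:=(1+R)(1-\tau\Lambda)^{-n}\le R'$. Suppose that $Y^n\in\YY_{R_n}$. By \eqref{eq:growth}, $Y^{n+\frac12}=\pm1$ for $\pm\xi\ge R_{n+1}$. It therefore lies between the nondecreasing functions $2\cdot\one_{\xi\ge R_{n+1}}-1$ and $2\cdot\one_{\xi>-R_{n+1}}-1$. By Lemma \ref{lem:proj}(i), so does $Y^{n+1}$.

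\smallskip
2. \emph{Lipschitz bounds}. Let $L_n=\Lip Y^n$. Then
\[
\Lip Y^{n+\frac12}\le(1+\tau K)L_n,\qquad\|Y^{n+\frac12}-Y^n\|_\infty\le\tau KL_n.
\]
The projection fixes $Y^n(\x,\cdot)$ and is nonexpansive in $L^\infty$, whatever the weight. Thus
\begin{equation}\label{eq:incr}
\|Y^{n+1}-Y^n\|_\infty\le\tau KL_n,\qquad\|Y^{n+1}-Y^{n+\frac12}\|_\infty\le2\tau KL_n .
\end{equation}
Lemma \ref{lem:proj}(ii) bounds the Lipschitz constant of $Y^{n+1}$ in $\xi$ by $(1+\tau K)L_n$. Parts (i) and (iii) of that lemma, together with \eqref{eq:incr}, give
\[
|Y^{n+1}(\x,\xi)-Y^{n+1}(\y,\xi)|\le(1+\tau K)L_n|\x-\y|+K^2|\x-\y|\cdot2\tau KL_n .
\]
Hence $Y^{n+1}\in\YY_{R_{n+1}}$ and $L_{n+1}\le(1+3\tau K^3)L_n$. It follows that $L_n\le e^{3K^3T}L$.

\smallskip
3. \emph{Passage to the limit}. Define
\[
M^{n+1}(\x,\xi):=\frac1\tau\int_{-\infty}^\xi w(t_n,\x,\zeta)\big(Y^{n+\frac12}-Y^{n+1}\big)(\x,\zeta)\,\dd\zeta .
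\]
By Lemma \ref{lem:proj}(ii) and \eqref{eq:incr}, $M^{n+1}$ is nonnegative and vanishes for $|\xi|\ge R'$, and
\begin{equation}\label{eq:compl}
|\pd_\xi M^{n+1}|\le CL,\qquad\int_\D Y^{n+1}\pd_\xi M^{n+1}\,\dd\z=0.
\end{equation}
Moreover,
\begin{equation}\label{eq:scheme}
\frac{Y^{n+1}-Y^n}\tau+\frac{Y^n-Y^{n+\frac12}}\tau+\frac{\pd_\xi M^{n+1}}{w(t_n,\cdot)}=0 .
\end{equation}
Along a sequence $\tau\to0$, the piecewise linear interpolants of $Y^n$ converge uniformly to a Lipschitz function $Y$. The piecewise constant interpolants of $M^{n+1}$ and $\pd_\xi M^{n+1}$ converge weakly-$*$ to $M$ and $\pd_\xi M$. For $\vp\in C^1_c(\D)$, the change of variables $\z\mapsto\z-\tau\V(t_n,\z)$ gives
\[
\int_\D\vp\,\frac{Y^n-Y^{n+\frac12}}\tau\,\dd\z=-\int_\D Y^n\,\nabla_\z\cdot\big(\vp\V(t_n,\cdot)\big)\,\dd\z+o(1)
\]
uniformly in $n$. Hence \eqref{eq:scheme} becomes $\LL(Y,M)=0$. Passing to the limit in \eqref{eq:compl} gives $\iint M\pd_\xi Y\,\dd\z\,\dd t=0$. The integrand is nonnegative, so it vanishes a.e.
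\end{proof}

We call $U:=Y\circ\Phi^{-1}$ the \emph{level-set function} for $(\X,Y_0)$; its uniqueness will follow from Proposition \ref{prop:cd}. It is continuous, and Lipschitz in $(\x,k)$ with constant $CL$. It equals $\pm1$ for $\pm k\ge C$. For $c\in(-1,1)$, define $u_c^-\le u_c^+$ by
\begin{equation}\label{eq:levels}
\{U<c\}=\{k<u_c^-(t,\x)\},\qquad\{U\le c\}=\{k\le u_c^+(t,\x)\}.
\end{equation}

\begin{prop}\label{prop:levels}
Let $c\in(-1,1)$.
\begin{enumerate}
\item[\rm(i)] The functions $u_c^\pm$ are solutions with data $u_c^\pm(0,\cdot)$, with measures carried by $[0,T)\times\D_{R'}$. They belong to $C([0,T];L^1(\Td))$.
\item[\rm(ii)] Let $u$ be any solution for $(\X,u_0)$. If $u_0\le u_c^+(0,\cdot)$ a.e., then $u\le u_c^+$ a.e. If $u_0\ge u_c^-(0,\cdot)$ a.e., then $u\ge u_c^-$ a.e.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) is Proposition \ref{prop:barrier} with $Z=Y-c$. We prove (i) in two steps.

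\smallskip
1. For smooth $\Psi$, the relation $M\pd_\xi Y=0$ gives
\begin{equation}\label{eq:renorm}
\pd_t\Psi(Y)+\V\cdot\nabla_\z\Psi(Y)=\frac1w\,\pd_\xi m_\Psi,\qquad m_\Psi:=-\Psi'(Y)M .
\end{equation}
If $\Psi$ is nonincreasing with values in $[0,1]$, then $m_\Psi\ge0$. Let such functions $\Psi$ converge pointwise to $\one_{(-\infty,c)}$ or to $\one_{(-\infty,c]}$. Lemma \ref{lem:closed} shows that $u_c^\pm$ are solutions.

\smallskip
2. For the same $\Psi$, put $\mu_\Psi(t):=\int_{\D_{R'}}w\Psi(Y)\,\dd\z$. For $s<t$,
\[
\mu_\Psi(t)-\mu_\Psi(s)=\int_{\D_{R'}}\big(w(t)-w(s)\big)\Psi(Y(t))\,\dd\z+\int_s^t\!\!\int_{\D_{R'}}w(s)\,\pd_r\Psi(Y(r))\,\dd\z\,\dd r .
\]
Insert \eqref{eq:renorm} and integrate by parts. The mass bound in Lemma \ref{lem:closed} yields
\[
|\mu_\Psi(t)-\mu_\Psi(s)|\le C\Big(\sup_{\D_{R'}}|w(t)-w(s)|+(t-s)+\sup_{r\in[s,t]}\sup_{\D_{R'}}\Big|\pd_\xi\frac{w(s)}{w(r)}\Big|\Big),
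\]
with $C$ independent of $\Psi$. The pointwise limits of $\mu_\Psi$ are therefore continuous. These limits are $\int_{\Td}\big(u_c^\pm(t,\x)-\Phi(t,\x,-R')\big)\,\dd\x$, so $\int u_c^\pm\,\dd\x$ is continuous in $t$.

By \eqref{eq:levels}, $u_c^+$ is upper semicontinuous. Hence $(u_c^+(t)-u_c^+(s))_+\to0$ pointwise and in $L^1$ as $t\to s$. Together with the continuity of the integral, this gives $u_c^+(t)\to u_c^+(s)$ in $L^1$. The lower semicontinuous function $u_c^-$ is treated in the same way.
\end{proof}

\section{Extremal Solutions and $L^1$--Stability}\label{sec:L1}

The level-set function depends Lipschitz continuously on the path.

\begin{prop}\label{prop:cd}
Let $U$ and $\tilde U$ be level-set functions for $(\X,Y_0)$ and $(\tilde\X,\tilde Y_0)$, where $Y_0,\tilde Y_0\in\YY_R$ have Lipschitz constants at most $L$. Then
\[
\|U-\tilde U\|_\infty\le\|Y_0-\tilde Y_0\|_\infty+CL\,\varrho(\X,\tilde\X).
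\]
\end{prop}

\begin{proof}
Let $\LL$ be the operator associated with $\X$. By (F2) and \eqref{eq:Lip},
\[
|\LL(\tilde Y,\tilde M)|=\Big|(\V-\tilde\V)\cdot\nabla_\z\tilde Y+\Big(\frac1w-\frac1{\tilde w}\Big)\pd_\xi\tilde M\Big|\le CL\,\varrho(\X,\tilde\X)=:\delta .
\]
Put $\ep_0=\|Y_0-\tilde Y_0\|_\infty$. Apply Proposition \ref{prop:barrier}(i) to the solution $u_c^+$ and the pair $(\tilde Y-c-\ep_0-\delta t,\tilde M)$. We obtain $\tilde Y\le c+\ep_0+\delta T$ a.e.\ on the open set $\{Y<c\}$, and hence everywhere on it. Since $c\in(-1,1)$ is arbitrary and $\tilde Y\le1$, we have $\tilde Y\le Y+\ep_0+\delta T$. The reverse inequality follows by symmetry. Finally, $\|\Phi^{-1}-\tilde\Phi^{-1}\|_\infty\le C\varrho(\X,\tilde\X)$ by (F1)--(F2), and $Y$ is $CL$--Lipschitz.
\end{proof}

To a bounded measurable function $u_0$, defined everywhere on $\Td$, we associate
\begin{equation}\label{eq:Y0}
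Y_0(\z):=\mathcal T\big(\dist(\z,\{\xi\le u_0\})-\dist(\z,\{\xi\ge u_0\})\big),
\end{equation}
where $\mathcal T(r):=\max\{-1,\min\{r,1\}\}$. Then $Y_0\in\YY_R$ with $R=1+\sup|u_0|$, and $\Lip Y_0\le2$. Also $\|Y_0-\tilde Y_0\|_\infty\le2\sup|u_0-\tilde u_0|$.

We write $U[\X,u_0]$ for the level-set function with datum \eqref{eq:Y0}, and $u^\pm[\X,u_0]$ for the functions in \eqref{eq:levels} with $c=0$. At $t=0$, these are the upper and lower semicontinuous envelopes of $u_0$. They both agree with $u_0$ a.e.\ when $u_0$ is continuous almost everywhere.

\begin{thm}[Extremal solutions and $L^1$--stability]\label{thm:L1}
Let $\X\in\G$, and let $u_0$ be bounded and continuous almost everywhere. Put $U=U[\X,u_0]$ and $u^\pm=u^\pm[\X,u_0]$.
\begin{enumerate}
\item[\rm(i)] The functions $u^\pm\in C([0,T];L^1(\Td))$ are solutions for $(\X,u_0)$, and every solution $u$ satisfies $u^-\le u\le u^+$ a.e.
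\item[\rm(ii)] Let $\tilde u$ be any solution for $(\tilde\X,\tilde u_0)$, where
\begin{equation}\label{eq:delta}
\delta:=\varrho(\X,\tilde\X)+\sup|u_0-\tilde u_0|\le1 .
\end{equation}
Then, for a.e.\ $t$,
\begin{equation}\label{eq:stab}
\|\tilde u(t)-u^\pm(t)\|_{L^1(\Td)}\le\big|\{(\x,k):|U(t,\x,k)|\le C\delta\}\big| .
\end{equation}
\item[\rm(iii)] If $u^-=u^+$ a.e., the right-hand side of \eqref{eq:stab} tends to zero as $\delta\to0$, uniformly in $t\in[0,T]$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{prop:levels}. For (ii), let $\tilde U=U[\tilde\X,\tilde u_0]$. Since $\tilde u_0$ lies between its envelopes, Propositions \ref{prop:levels}(ii) and \ref{prop:cd} give, up to null sets,
\begin{equation}\label{eq:sandwich}
\{U<-C\delta\}\subset\{\tilde U<0\}\subset\{k<\tilde u\}\subset\{\tilde U\le0\}\subset\{U\le C\delta\}.
\end{equation}
The subgraphs of $u^\pm$ also lie between the first and last of these sets, which proves \eqref{eq:stab}.

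In (iii), continuity in time gives $|\{U(t,\cdot)=0\}|=0$ for every $t$. For $\ep<1$, the function $t\mapsto|\{|U(t,\cdot)|\le\ep\}|$ is finite and upper semicontinuous. These functions decrease pointwise to zero as $\ep\downarrow0$, and Dini's theorem makes the convergence uniform.
\end{proof}

\begin{defin}[Well-posedness]\label{def:wp}
For $u_0$ as in Theorem \ref{thm:L1}, the pair $(\X,u_0)$ is \emph{well posed} if it has exactly one solution $u$, and if $u_n\to u$ in $L^\infty(0,T;L^1(\Td))$ whenever $u_n$ are solutions for $(\X_n,u_{0,n})$, $\X_n\to\X$ in $\G$, and $u_{0,n}\to u_0$ uniformly.
\end{defin}

For $0\le\ep<1$, put
\[
\Gamma_\ep(\X,u_0):=\big|\{(t,\x,k):|U[\X,u_0]|\le\ep\}\big|,
\]
so that $\Gamma_0=\|u^+-u^-\|_{L^1((0,T)\times\Td)}$.

\begin{cor}\label{cor:wp}
The pair $(\X,u_0)$ is well posed if and only if $\Gamma_0(\X,u_0)=0$. Each $\Gamma_\ep$ is upper semicontinuous with respect to the distance in \eqref{eq:delta}.
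\end{cor}

\begin{proof}
The first assertion is Theorem \ref{thm:L1}. For the second, Proposition \ref{prop:cd} gives $\Gamma_\ep(\tilde\X,\tilde u_0)\le\Gamma_{\ep+C\delta}(\X,u_0)$ for small $\delta$, and the right-hand side decreases to $\Gamma_\ep(\X,u_0)$ as $\delta\downarrow0$.
\end{proof}

\section{$BV$ and Continuous Dependence Estimates}\label{sec:BV}

After integration over the vertical translates of a Lipschitz datum, linear estimates hold for every path.

\begin{thm}\label{thm:BV}
Let $u_0$ and $\tilde u_0$ have Lipschitz constants at most $L$. Put $u_c=u^+[\X,u_0+c]$ and $\tilde u_c=u^+[\tilde\X,\tilde u_0+c]$. Then, for every $t\in[0,T]$,
\begin{align*}
&\int_{-1}^1\|u_c(t)-\tilde u_c(t)\|_{L^1(\Td)}\,\dd c\le C\|u_0-\tilde u_0\|_\infty+C(1+L)\,\varrho(\X,\tilde\X),\\
&\int_{-1}^1|u_c(t)|_{BV(\Td)}\,\dd c\le C(1+L).
\end{align*}
\end{thm}

\begin{proof}
In this proof, let $U$ and $\tilde U$ be the level-set functions with data $\mathcal T(\xi-u_0(\x))$ and $\mathcal T(\xi-\tilde u_0(\x))$. By Proposition \ref{prop:levels}, the function $u_c^+$ in \eqref{eq:levels} is the maximal solution with datum $u_0+c$. Hence $u_c^+(t)=u_c(t)$ in $L^1$ for every $t$, and likewise for $\tilde u_c$. Integrating $|\one_{U(t,\x,k)\le c}-\one_{\tilde U(t,\y,k)\le c}|$ in $(c,k)$ in both orders, we obtain
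\[
\int_{-1}^1|u_c^+(t,\x)-\tilde u_c^+(t,\y)|\,\dd c=\int_{-C}^C|U(t,\x,k)-\tilde U(t,\y,k)|\,\dd k .
\]
With $\y=\x$, Proposition \ref{prop:cd} gives the first estimate. With $\tilde U=U$ and $\y=\x+\h$, the right-hand side is at most $C(1+L)|\h|$. Integrate in $\x$, divide by $|\h|$, and let $\h\to0$ along each coordinate axis. Fatou's lemma gives the second estimate.
\end{proof}

\section{Generic Well-Posedness}\label{sec:generic}

We begin with a comparison principle for strictly ordered data.

\begin{lma}\label{lem:strict}
Let $u_0$ and $\tilde u_0$ be continuous, with $u_0<\tilde u_0$ on $\Td$. Then $u\le\tilde u$ a.e.\ for all solutions $u$ and $\tilde u$ with these data and the same path.
\end{lma}

\begin{proof}
Choose a Lipschitz function $\phi$ and $\ep\in(0,1)$ with $u_0\le\phi-\ep$ and $\phi+\ep\le\tilde u_0$. Proposition \ref{prop:levels}(ii), with $Y_0=\mathcal T(\xi-\phi(\x))$, gives $u\le u^+_{-\ep}\le u^-_\ep\le\tilde u$.
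\end{proof}

\begin{thm}[Generic well-posedness]\label{thm:generic}
Assume \eqref{eq:A1}--\eqref{eq:A3}.
\begin{enumerate}
\item[\rm(i)] Let $\X\in\G$. For every $u_0\in C(\Td)$, the pair $(\X,u_0+c)$ is well posed for all but countably many $c\in\R$. The data that are well posed for $\X$ form a dense $G_\delta$ subset of $C(\Td)$.
\item[\rm(ii)] Let $\X$ be any random element of $\G$, and let $u_0\in C(\Td)$. For all $c$ outside a deterministic countable set, $(\X,u_0+c)$ is almost surely well posed.
\item[\rm(iii)] Let $u_0$ be bounded and continuous almost everywhere. The paths that are well posed for $u_0$ form a dense $G_\delta$ subset of $\G$, which contains all smooth paths.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:strict}, $u^+[\X,u_0+c]\le u^-[\X,u_0+c']$ a.e.\ whenever $c<c'$. The solutions with $|c|\le n$ are uniformly bounded. Hence, for every finite set $S\subset[-n,n]$,
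\begin{equation}\label{eq:sum}
\sum_{c\in S}\Gamma_0(\X,u_0+c)\le C(n).
\end{equation}
Thus $\Gamma_0(\X,u_0+c)>0$ for at most countably many $c$, and the well-posed data are dense. They form a $G_\delta$ set by Corollary \ref{cor:wp}.

(ii) The constant in \eqref{eq:sum} is uniform on each ball $\mathfrak B\subset\G$. Multiply by $\one_{\X\in\mathfrak B}$ and take expectations. For all but countably many $c$, we obtain $\Gamma_0(\X,u_0+c)=0$ almost surely on $\{\X\in\mathfrak B\}$. Countably many balls cover $\G$.

(iii) For a smooth path, $|\pd_tw|\le Cw$. Let $Y$ have the datum \eqref{eq:Y0}, and let $0\le\Psi\in C_c^\infty(-1,1)$. By \eqref{eq:renorm} and the second identity in \eqref{eq:pull},
\[
\frac{\dd}{\dd t}\int_\D w\Psi(Y)\,\dd\z=\int_\D\pd_tw\,\Psi(Y)\,\dd\z\le C\int_\D w\Psi(Y)\,\dd\z .
\]
Apply Gronwall's inequality and let $\Psi\downarrow\one_{\{0\}}$. Since $|\{Y_0=0\}|=0$, we obtain $\Gamma_0=0$. Smooth paths are dense in $\G$, and Corollary \ref{cor:wp} finishes the proof.
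\end{proof}

\begin{rem}
Both extremal solutions are limits of entropy solutions when $u_0$ is continuous. To see this, choose $c_n\downarrow0$ such that $(\X,u_0+c_n)$ is well posed. By Lemma \ref{lem:strict} and \eqref{eq:sandwich}, the corresponding solutions converge to $u^+[\X,u_0]$ in $L^1((0,T)\times\Td)$. Each of them is a limit of entropy solutions for smooth paths approaching $\X$. The same holds for $u^-$ with $c_n\uparrow0$. Uniqueness in the sense of Definition \ref{def:sol} is therefore also \emph{necessary} for all smooth approximations of $(\X,u_0)$ to have a common limit.
\end{rem}

\section{Existence of Pathwise Kinetic Solutions}\label{sec:exist}

Existence requires no continuity of the datum.

\begin{thm}[Existence]\label{thm:exist}
For every $\X\in\G$ and every $u_0\in L^\infty(\Td)$, problem \eqref{eq:main}--\eqref{eq:data} has a pathwise kinetic solution.
\end{thm}

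\begin{proof}
Take uniformly bounded continuous functions $\phi_i\to u_0$ a.e., and set $\phi_{j,n}:=\max_{j\le i\le n}\phi_i$. These functions increase with $n$ and decrease with $j$, and $\lim_j\lim_n\phi_{j,n}=u_0$ a.e. By Proposition \ref{prop:levels}(ii), the solutions $u^+[\X,\phi_{j,n}]$ have the same monotonicity in $n$ and $j$. They are uniformly bounded, and their measures are carried by a common strip. Applying Lemma \ref{lem:closed} first as $n\to\infty$ and then as $j\to\infty$, we see that their iterated limit is a solution with datum $u_0$.
\end{proof}

\section{Almost Sure Well-Posedness for Fractional Brownian Forcing}\label{sec:fbm}

Let $W$ be a fractional Brownian motion in $\R^N$ with independent components and Hurst index $H\in(\frac14,1)$. If $N=1$, any $H\in(0,1)$ is allowed. Fix $p>1/H$. We use the following known facts.

\begin{itemize}
\item[(G1)] The dyadic piecewise linear interpolations of $W$ converge almost surely in $\G$ to a rough path $\W$ (Coutin--Qian \cite{CQ}; see also \cite[Chapter 15]{FV}). For $N=1$ this is elementary, since the iterated integrals are multiples of powers of the increments.
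\item[(G2)] For an absolutely continuous path $\mathbf g$ with $\mathbf g(0)=0$, the translation $X\mapsto X+\mathbf g$ extends to a map $T_{\mathbf g}:\G\to\G$. It is jointly continuous in $(\mathbf g,\X)\in W^{1,1}\times\G$ and bounded on bounded sets \cite[\S9.4]{FV}. In particular, $T_{\mathbf g}T_{\mathbf g'}=T_{\mathbf g+\mathbf g'}$, and the lift of $W+\mathbf g$ is almost surely $T_{\mathbf g}\W$.
\item[(G3)] The Cameron--Martin space of each component of $W$ is the image of $L^2(0,T)$ under the Riemann--Liouville integral of order $H+\frac12$ (Decreusefond--\"Ust\"unel \cite{DU}). It therefore contains $t^\gamma$ for $\gamma>H$, and all smooth functions vanishing near $t=0$. Translations by its elements transform the law of $W$ into an equivalent law.
\end{itemize}

\begin{thm}[Almost sure well-posedness]\label{thm:fbm}
Assume \eqref{eq:A1}--\eqref{eq:A3}. Let $u_0\in C^{0,\kappa}(\Td)$ with $\frac H{1+H}<\kappa\le1$, and suppose that, for some $\e\in\R^N$,
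\begin{equation}\label{eq:trans}
\e\cdot\sigma(u_0(\x),\x)>0\qquad\mbox{for all $\x\in\Td$}.
\end{equation}
Then $(\W,u_0)$ is almost surely well posed.

If $\kappa=1$, there is also an almost surely finite $C(\omega)$ with the following property. Let $u$ be the solution for $(\W,u_0)$, and let $\tilde u$ be any solution for any pair $(\tilde\X,\tilde u_0)$ with $\delta:=\varrho(\W,\tilde\X)+\sup|u_0-\tilde u_0|\in(0,\frac12]$. Then
\begin{equation}\label{eq:rate}
\|\tilde u-u\|_{L^1((0,T)\times\Td)}\le C(\omega)\,\delta\,|\log\delta|^2 .
\end{equation}
\end{thm}

Condition \eqref{eq:trans} concerns only the initial graph. For $N=1$, it says that $\sigma(u_0(\x),\x)$ does not vanish.

\subsection{Separation Estimate}

Since $\kappa>\frac H{1+H}$, we can fix $\gamma\in(H,1)$ such that
\begin{equation}\label{eq:gamma}
1+\gamma>\gamma/\kappa .
\end{equation}
We omit $u_0$ from the notation $U[\X,u_0]$ and $\Gamma_\ep(\X,u_0)$. For integers $j\ge\max\{2,1/T\}$, define
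\[
\OO_j:=\Big\{\X\in\G:\ \e\cdot\sigma(k,\x)>\tfrac1j\ \mbox{ whenever $t\le\tfrac1j$ and $|U[\X](t,\x,k)|\le\tfrac1j$}\Big\}.
\]
These sets are open, by Proposition \ref{prop:cd} and compactness. They also cover $\G$. Otherwise, for some $\X$, there would be a bounded sequence $(t_j,\x_j,k_j)$ violating the conditions. Any limit point would satisfy $t=0$, $k=u_0(\x)$, and $\e\cdot\sigma(k,\x)\le0$, contrary to \eqref{eq:trans}.

Fix $j$. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$, and equal to $0$ on $[1,\infty)$. Set
\[
h(t):=\int_0^t\gamma s^{\gamma-1}\vartheta(js)\,\dd s,\qquad \X^c:=T_{ch\e}\X\quad\mbox{for $c\in\R$}.
\]
The function $h-t^\gamma$ is smooth and vanishes near $t=0$. By (G2)--(G3), the laws of $\W^c$ and $\W$ are equivalent for each $c$.

\begin{lma}\label{lem:sep}
Let $\mathfrak B\subset\G$ be bounded. There are $a_0>0$ and, for each $c\in(0,1]$, a time $t_*(c)>0$ such that, for all $\X\in\OO_j\cap\mathfrak B$ and $t_1\in(0,t_*(c)]$,
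\begin{align}
U[\X]&\ge a_0\,(c\,t_1^\gamma)^{1/\kappa}&&\mbox{a.e.\ on $\{U[\X^c]\ge0,\ t\ge t_1\}$},\label{eq:sep1}\\
U[\X]&\le-a_0\,(c\,t_1^\gamma)^{1/\kappa}&&\mbox{a.e.\ on $\{U[\X^{-c}]\le0,\ t\ge t_1\}$}.\label{eq:sep2}
\end{align}
If $\kappa=1$, then $t_*$ can be chosen independent of $c$.
\end{lma}

\begin{proof}
The argument has four steps. Let $(Y,M)$ be given by Proposition \ref{prop:Y} for $\X$ and the datum \eqref{eq:Y0}. A superscript $c$ marks the objects associated with $\X^c$.

\smallskip
1. \emph{The effect of the translation}. Let $\Theta:=\Phi^{-1}\circ\Phi^c$. Then
\begin{equation}\label{eq:Theta}
\Theta(t,\z)=\xi+\int_0^t(\beta\circ\Theta)(s,\z)\,\dd s,\qquad\beta:=\frac{c\,h'(t)\,\e\cdot\sigma(\Phi,\x)}{w}.
\end{equation}
For smooth paths this is the chain rule, and the general case follows from (F2) and (G2). The functions $\Theta-\xi$, $\nabla_\z\Theta$, and $1/\pd_\xi\Theta$ are bounded, and $|\pd_t\Theta|\le Ct^{\gamma-1}$. Composition with $\Theta$ therefore preserves admissibility. By \eqref{eq:pull}, \eqref{eq:Theta}, and $w^c=(w\circ\Theta)\,\pd_\xi\Theta$, every admissible pair $(Z,\tilde M)$ satisfies
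\begin{equation}\label{eq:conj}
\LL^c(Z\circ\Theta,\tilde M\circ\Theta)=\big(\LL(Z,\tilde M)+\beta\,\pd_\xi Z\big)\circ\Theta .
\end{equation}

\smallskip
2. \emph{The barrier}. Let $K$ bound $w$ for all paths in $\mathfrak B$, and let $[u_0]_\kappa$ be the H\"older seminorm of $u_0$. Put
\[
\nu:=\frac\gamma{jK},\quad A_0:=1+[u_0]_\kappa,\quad\eta:=\frac1{2j},\quad
s_0:=\nu c\,t_1^\gamma,\quad r_0:=\Big(\frac{s_0}{A_0}\Big)^{1/\kappa}.
\]
Define
\[
s(t):=s_0\Big(1-\frac t{t_1}\Big)_+,\qquad r(t):=r_0-C_1\int_0^ts(t')\,\dd t',\qquad\z_t:=(\x,\xi+s(t)),
\]
and consider the admissible pair
\[
Z(t,\z):=Y(t,\z_t)-r(t),\qquad\tilde M(t,\z):=M(t,\z_t).
\]
Since $\LL(Y,M)=0$,
\begin{align*}
\LL(Z,\tilde M)&=s'\pd_\xi Z+C_1s+\big(\V(t,\z)-\V(t,\z_t)\big)\cdot\nabla_\z Y(t,\z_t)\\
&\quad+\Big(\frac1{w(t,\z)}-\frac1{w(t,\z_t)}\Big)\pd_\xi M(t,\z_t).
\end{align*}
Suppose that $s_0\le1$. The last two terms vanish outside $\D_{R'+1}$ and are bounded by $Cs$, by \eqref{eq:Lip}. We can thus fix $C_1$, independent of $c$ and $t_1$, so that
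\begin{equation}\label{eq:super}
\LL(Z,\tilde M)\ge s'\pd_\xi Z .
\end{equation}

Now choose $t_*(c)\le\frac1{2j}$ so that, for $t_1\le t_*(c)$ and all paths in $\mathfrak B$,
\begin{equation}\label{eq:small}
\big(1+\|\pd_\xi Y\|_\infty\big)s_0\le\eta,\qquad C_1s_0t_1\le r_0 .
\end{equation}
The second condition reads $C_1\nu c\,t_1^{1+\gamma}\le(\nu c/A_0)^{1/\kappa}t_1^{\gamma/\kappa}$, and it holds for small $t_1$ by \eqref{eq:gamma}. For $\kappa=1$, it reduces to $C_1A_0t_1\le1$, so that $t_*$ is then independent of $c\in(0,1]$. From \eqref{eq:small},
\[
r_0/2\le r(t)\le r_0\le s_0\le\eta\qquad\mbox{on $[0,T]$}.
\]

\smallskip
3. \emph{The barrier conditions}. Let $-\eta<Z(t,\z)<0$. Then $|Y(t,\z_t)|\le\eta$, and \eqref{eq:small} gives $|Y(t,\z)|\le1/j$. Since $\X\in\OO_j$ and $h'=0$ for $t\ge1/j$, we have $\beta(t,\z)\ge c\,h'(t)/(jK)\ge0$. For $t<t_1$, this gives
\[
\beta\ge\frac{c\gamma\,t_1^{\gamma-1}}{jK}=\frac{s_0}{t_1}=-s',
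\]
while $s'=0$ for $t>t_1$. By \eqref{eq:conj}, \eqref{eq:super}, and $\pd_\xi Z\ge0$,
\[
\LL^c(Z\circ\Theta,\tilde M\circ\Theta)\ge0\qquad\mbox{a.e.\ on $\{-\eta<Z\circ\Theta<0\}$}.
\]

Next, let $\xi>u_0(\x)$, and let $(\y,\zeta)$ be within distance $r_0$ of $(\x,\xi+s_0)$. Since $r_0\le1$,
\[
\zeta>u_0(\x)+s_0-r_0\ge u_0(\y)+s_0-A_0r_0^\kappa=u_0(\y).
\]
Hence $Y_0(\x,\xi+s_0)\ge r_0$ by \eqref{eq:Y0}, that is, $Z(0,\z)\ge0$. Finally, $\Theta(0,\z)=\xi$, and $Z\circ\Theta=1-r\ge0$ for large $\xi$.

\smallskip
4. \emph{Conclusion}. Apply Proposition \ref{prop:barrier}(ii), for the path $\X^c$, to the solution $u^-[\X^c,u_0]$. As $Z\circ\Theta=(Z\circ\Phi^{-1})\circ\Phi^c$, the conclusion is that $Z\circ\Phi^{-1}\ge0$ a.e.\ on $\{k>u^-[\X^c,u_0]\}$. This set coincides with $\{U[\X^c]\ge0\}$ up to a graph, which is a null set. For $t\ge t_1$,
\[
Z\circ\Phi^{-1}=U[\X]-r(t)\le U[\X]-r_0/2 .
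\]
This proves \eqref{eq:sep1} with $a_0=\frac12(\nu/A_0)^{1/\kappa}$.

For \eqref{eq:sep2}, take $Z=Y(t,\x,\xi-s(t))+r(t)$ and $\tilde M=M(t,\x,\xi-s(t))$. Replacing $c$ by $-c$ changes the sign of $\beta$. The same estimates give $\LL(Z,\tilde M)-\beta\pd_\xi Z\le-(s'+\beta)\pd_\xi Z\le0$ on $\{0<Z<\eta\}$, and $Z(0,\cdot)\le0$ on $\{\xi<u_0\}$. Proposition \ref{prop:barrier}(i) then applies to $u^+[\X^{-c},u_0]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fbm}}

\begin{proof}
Since the sets $\OO_j$ cover $\G$, it suffices to work on the event $\{\W\in\OO_j\}$ for a fixed $j$.

\smallskip
1. \emph{Reduction to lines}. Let $\mathcal N\subset\G$ be a Borel set such that $\{c\in[0,1]:\X^c\in\mathcal N\}$ is Lebesgue null for every $\X\in\G$. By Fubini's theorem, $\PP(\W^c\in\mathcal N)=0$ for some $c$. The equivalence of the laws then gives $\PP(\W\in\mathcal N)=0$.

We therefore fix $\X\in\G$, and put
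\[
S:=\{c\in[0,1]:\X^c\in\OO_j\},\qquad U_c:=U[\X^c],\qquad\mathfrak B:=\{\X^c:0\le c\le1\}.
\]
The function $U_c(t,\x,k)$ is jointly continuous in all its variables, including $c$.

\smallskip
2. \emph{Well-posedness}. Let $c<c'$ belong to $S$. Apply \eqref{eq:sep1} to the path $\X^c$ and the increment $c'-c$, and let $t_1\downarrow0$ along a sequence. We obtain $U_c>0$ a.e.\ on $\{U_{c'}\ge0\}$. Thus the sets $\{U_c=0\}$, $c\in S$, are pairwise disjoint up to null sets, and at most countably many of them have positive measure. Step 1, with the Borel set $\mathcal N=\OO_j\cap\{\Gamma_0>0\}$, and Corollary \ref{cor:wp} prove the first assertion.

\smallskip
3. \emph{The rate}. Let $\kappa=1$. Use Lemma \ref{lem:sep} for all rational $t_1\le t_*$, and note that $\min\{t,t_*\}\ge t\,t_*/T$. There is then $a_1>0$ such that, for $c<c'$ in $S$,
\begin{align*}
U_c&\ge a_1(c'-c)\,t^\gamma&&\mbox{a.e.\ on $\{U_{c'}\ge0\}$},\\
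U_{c'}&\le-a_1(c'-c)\,t^\gamma&&\mbox{a.e.\ on $\{U_c\le0\}$}.
\end{align*}
Fix $\ep\in(0,\frac12]$, and let $S_\pm(t,\x,k):=\{c\in S:0\le\pm U_c(t,\x,k)\le\ep\}$. By Fubini's theorem, for a.e.\ $(t,\x,k)$, almost every pair of points of $S_+$ lies within distance $\ep/(a_1t^\gamma)$, and the same holds for $S_-$. Hence $|S_\pm|\le2\ep/(a_1t^\gamma)$. Both sets are empty for $|k|\ge C$. Since $\gamma<1$, integration in $(t,\x,k)$ gives
\[
\int_S\Gamma_\ep(\X^c)\,\dd c\le C\ep .
\]
Consequently the Borel function $\Sigma:=\sum_{n\ge1}n^{-2}2^n\Gamma_{2^{-n}}$ is finite at $\X^c$ for a.e.\ $c\in S$. Step 1, with $\mathcal N=\OO_j\cap\{\Sigma=\infty\}$, shows that $\Sigma(\W)<\infty$ almost surely. By monotonicity in $\ep$,
\[
\Gamma_\ep(\W)\le C\,\Sigma(\W)\,\ep\,|\log\ep|^2\qquad\mbox{for all $\ep\in(0,\tfrac12]$}.
\]
Integrating \eqref{eq:stab} in time proves \eqref{eq:rate} for small $\delta$. For the remaining $\delta\le\frac12$, it follows after increasing $C(\omega)$, because all the solutions involved are uniformly bounded by Proposition \ref{prop:levels}(ii).
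\end{proof}

\begin{rem}
Theorem \ref{thm:fbm} contains a Wong--Zakai theorem: almost surely, the entropy solutions driven by the dyadic interpolations of $W$ converge to $u$ in $C([0,T];L^1(\Td))$. It also gives a rate. Let $H\in(\frac14,\frac12]$ and $0<\alpha<2H-\frac12$, and let $W^n$ be the piecewise linear interpolation with step $T/n$. Friz--Riedel \cite{FR} proved that $\varrho(W^n,\W)=O(n^{-\alpha})$ almost surely, provided that $p$ is large enough. Since $p>1/H$ is arbitrary here, \eqref{eq:rate} shows that, for Lipschitz data satisfying \eqref{eq:trans}, the entropy solutions converge in $L^1((0,T)\times\Td)$ with every order below $2H-\frac12$.
\end{rem}

\appendix
\section{The Weighted Monotone Projection}
\renewcommand{\thelma}{A.\arabic{lma}}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $I=[\xi_-,\xi_+]$, and let $w\in C(I)$ be positive. Denote by $P_w$ the projection in $L^2(I,w\,\dd\xi)$ onto the closed convex cone of nondecreasing functions. Thus $q=P_wg$ is the unique nondecreasing function such that
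\begin{equation}\label{eq:VI}
\int_Iw\,(g-q)(\bar q-q)\,\dd\xi\le0\qquad\mbox{for all nondecreasing $\bar q\in L^2(I)$}.
\end{equation}
This is weighted isotonic regression. Its order properties and its description by convex envelopes are classical \cite{BBBB}; we include the short proofs.

\begin{lma}\label{lem:proj}
The projection has the following properties.
\begin{enumerate}
\item[\rm(i)] $P_w$ fixes nondecreasing functions, preserves order, and commutes with the addition of constants. In particular, it is nonexpansive in $L^\infty(I)$.
\item[\rm(ii)] If $g$ is Lipschitz, then so is $q=P_wg$, and $\Lip q\le\Lip g$. The function $M(\xi)=\int_{\xi_-}^\xi w(g-q)\,\dd\zeta$ satisfies $M\ge0$, $M(\xi_\pm)=0$, and $Mq'=0$ a.e.
\item[\rm(iii)] For bounded $g$ and two weights $w$ and $\tilde w$,
\[
\|P_wg-P_{\tilde w}g\|_\infty\le\Big\|\frac{\tilde w}w-1\Big\|_\infty\|g-P_{\tilde w}g\|_\infty .
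\]
\end{enumerate}
\end{lma}

\begin{proof}
(i) Only the preservation of order needs proof. Let $g_1\le g_2$ and $q_i=P_wg_i$. Use \eqref{eq:VI} for $q_1$ with $\bar q=\min\{q_1,q_2\}$, and for $q_2$ with $\bar q=\max\{q_1,q_2\}$. Adding the results gives
\[
\int_Iw\,(q_1-q_2)_+^2\,\dd\xi\le\int_Iw\,(g_1-g_2)(q_1-q_2)_+\,\dd\xi\le0 .
\]

(ii) Put $\lambda(\xi)=\int_{\xi_-}^\xi w\,\dd\zeta$, and define $G\in C^1$ by $G(\lambda(\xi))=\int_{\xi_-}^\xi wg\,\dd\zeta$. The convex envelope $\hat G$ of $G$ agrees with $G$ at the endpoints and is affine on each component of $\{\hat G<G\}$. At interior contact points, it is differentiable with $\hat G'=G'$.

Let $q:=\hat G'\circ\lambda$; we check below that $q=P_wg$. For this $q$, we have $M=(G-\hat G)\circ\lambda\ge0$. Moreover, $q$ is continuous and nondecreasing in the interior of $I$, is constant on each component of $\{M>0\}$, and equals $g$ at the interior zeros of $M$. Let $\xi_1<\xi_2$ be interior points with $q(\xi_1)<q(\xi_2)$. Let $\zeta_1$ and $\zeta_2$ be the first and last zeros of $M$ in $[\xi_1,\xi_2]$. Then
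\[
q(\xi_2)-q(\xi_1)=g(\zeta_2)-g(\zeta_1)\le(\xi_2-\xi_1)\Lip g .
\]
So $\Lip q\le\Lip g$, and $Mq'=0$ a.e. For bounded nondecreasing $\bar q$, integration by parts shows that the integral in \eqref{eq:VI} equals $-\int M\,\dd\bar q\le0$. Truncation extends this to all nondecreasing $\bar q\in L^2$, so that $q=P_wg$.

(iii) Let $q=P_{\tilde w}g$ and $\hat g:=q+\frac{\tilde w}w(g-q)$. Since $w(\hat g-q)=\tilde w(g-q)$, characterization \eqref{eq:VI} gives $P_w\hat g=q$. By (i),
\[
\|P_wg-q\|_\infty\le\|g-\hat g\|_\infty=\Big\|\Big(1-\frac{\tilde w}w\Big)(g-q)\Big\|_\infty .\qedhere
\]
\end{proof}

\end{document}
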